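# When Diversity Pays in Social Learning: Sharp Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the model of Immorlica, Mao and Tzamos, agents search one after another among items whose value is a common quality plus a subjective score. The standard deviation $\sigma$ of the score measures diversity. They showed that a level $\sigma$ overtakes a level $\sigma'$ at some horizon if $\sigma'<\sigma e^{-O(1/(1-\sigma^2))}$. We ask when such a gap is needed. For small $\sigma$ it is not: every lower level is overtaken, on exactly one interval of horizons. As $\sigma\to1$ it is needed, and we find the critical $\sigma'$ up to a factor $1+o(1)$. As the search cost vanishes, the boundary over the whole range of levels is $\sigma+\sigma'^2=1$, so the level $(\sqrt5-1)/2$ beats every other. For a fixed cost, the best level at horizon $T$ is asymptotic to $(\ln\ln T)^{-1/2}$. These results rest on an exact formula for average utility.

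## 1 Introduction

A reader choosing a novel usually starts with books that others have praised. If all readers have the same taste, she stops there, and nobody tries anything new. If tastes differ, she sometimes dislikes every recommendation and discovers a book that helps later readers. Disagreement thus produces information while also making it less useful.

Immorlica, Mao and Tzamos [IMT19] quantified this tradeoff in a Gaussian model with search cost $c$. They proved that the average utility of the first $T$ agents is
$$A(\sigma,T)=\sqrt{1-\sigma^2}\sqrt{2\ln(1+\sigma^2\ln T)}\pm O_c(1).$$
For two levels $\sigma'<\sigma$ they described three phases, in which $\sigma'$ leads, then $\sigma$, then $\sigma'$ again. The first phase was observed in simulations. The second was proved when $\sigma'<\sigma e^{-O(1/(1-\sigma^2))}$, and their simulations suggested that some gap is necessary. The third was proved for all pairs, without locating its start.

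We sharpen all three phases.

- The first phase exists for every pair of levels and every cost (Theorem 4.1).
- For small $\sigma$, the second phase needs no gap. The lead changes exactly twice, and we locate both changes (Theorem 4.2).
- For $\sigma$ near $1$, the threshold for the second phase is $\sigma'\sim K_c(1-\sigma^2)^{1/4}e^{-\Delta^2/(4(1-\sigma^2))}$, with explicit $K_c$ and $\Delta$ (Theorem 4.3).
- The start of the third phase has an explicit bound, uniform over all pairs. The optimal level is asymptotic to $(\ln\ln T)^{-1/2}$ (Theorem 4.4).
- For any fixed pair and small enough $c$, the second phase occurs if $\sigma+\sigma'^2<1$ and never occurs if $\sigma+\sigma'^2>1$ (Theorem 5.1).

For fixed $c$ and mid-range $\sigma$, we give an exact formula for each comparison but no closed-form boundary. We also leave open whether the lead changes at most twice for every pair.

**Techniques.** We count how many agents reach each successive item. This count is a decreasing Markov chain whose recursion can be solved exactly. The solution expresses utility through a geometric sum of independent variables. It is precise enough to differentiate in $\sigma$, which lets us compare arbitrarily close levels. A sign-change argument then counts the changes of lead.

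## 2 Related Work

The closest work is [IMT19], which supplies the model and the three-phase picture. We know of no later improvement of its comparison theorems. Analytis et al. [ASGM17] found benefits of diversity in simulations with a heuristic search rule. Schmit and Riquelme [SR17] showed that heterogeneous tastes make myopic bandit agents explore. Lucier et al. [L+26] combine optimal search with social learning under a different utility model, and vary the search technology rather than diversity.

We use Weitzman's rule [W79] and the formula for its utility of Kleinberg, Waggoner and Weyl [KWW16]. Our chain is a variant of the Bernoulli sieve [G04, GIM10], in which some boxes can catch only the first ball that reaches them. Reading products of a Laplace exponent as moments follows Bertoin and Yor [BY01]. We also use classical arguments: Rényi's limit theorem for geometric sums, Lundberg's exponential bounds, contour shifting in renewal theory [S65], and variation diminishing [K68]. We prove the versions that we need.

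## 3 Model

We use the revealed-quality model of [IMT19]. There are infinitely many items, and agent $t$ values item $i$ at $q_i+s_{i,t}$. The qualities $q_i\sim\mathcal N(0,1-\sigma^2)$ and scores $s_{i,t}\sim\mathcal N(0,\sigma^2)$ are all independent. We call $\sigma\in(0,1)$ the *diversity level*.

An agent pays $c\in(0,1/\sqrt{2\pi})$ for each item she explores, and she must choose an item that she has explored. Exploring shows her the item's value and reveals its quality to all later agents.

**Definition 3.1 (Weitzman index).** The index of an item with random value $v$ is the solution $z$ of $\mathbb E(v-z)^+=c$.

Each agent searches optimally [W79]. She explores in decreasing order of index until her best value exceeds the next index.

**Definition 3.2 (Average utility).** Let $u_t(\sigma)$ be agent $t$'s expected value net of search costs. Then $A(\sigma,T)=\frac1T\sum_{t\le T}u_t(\sigma)$.

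**Notation.** Put $\eta=\sigma^2$, $\tau=\sqrt{1-\eta}$ and $\partial=\partial/\partial\eta$. Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function. Put $\bar\Phi=1-\Phi$ and $g(z)=\varphi(z)-z\bar\Phi(z)$.

A new item has index $x^*=g^{-1}(c)>0$, and we set $p=\bar\Phi(x^*)$. An item of known quality $q$ has index $q+r$, where $\sigma g(r/\sigma)=c$. Call the item *good* if $q>\theta:=x^*-r$, and *bad* otherwise. For $q\sim\mathcal N(0,\tau^2)$ and $y\ge x^*$, define
$$w(q)=\Phi\Big(\frac{x^*-q}{\sigma}\Big),\qquad \xi(q)=-\ln w(q),\qquad \xi_0=\xi(\theta),\qquad \mu=\mathbb E[\xi;\,q>\theta],$$
$$p_g=\Pr[q>\theta],\qquad \beta=\mathbb E[1-w;\,q\le\theta],\qquad \rho=\frac{p_g}{p_g+\beta},$$
$$H_y(q)=\mathbf 1\{q>y-r\}\,\Phi\Big(\frac{q-y}\sigma\Big),\qquad a(y)=\mathbb EH_y,\qquad a_1(y)=\mathbb E[H_y(1-w)].$$
Note that $H_y\le1-w$ and $a(x^*)=p-\beta$.

Outside Section 5, $c$ is fixed. The positive constants $C,\delta$ may depend on $c$ and change from line to line, and $\asymp$ denotes equality up to such constants. We write $\gamma$ for Euler's constant.

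## 4 How Different Diversity Levels Compare

**When $T$ is small,** less diversity is better. All levels tie at $T=1$, and the next round orders them.

**Theorem 4.1 (Small $T$).** *For every $c$, $A(\sigma,2)$ is strictly decreasing in $\sigma$.*

**When $T$ is intermediate,** the need for a gap depends on $\sigma$. Define
$$\Lambda=\Lambda(\sigma,\sigma')=\frac{\ln(\sigma^2/\sigma'^2)}{\sigma^2-\sigma'^2}\in[\sigma^{-2},\sigma'^{-2}].$$

**Theorem 4.2 (Intermediate $T$, low diversity).** *There is $\sigma_0(c)>0$ such that, for all $0<\sigma'<\sigma\le\sigma_0$, the set $\{T:A(\sigma,T)>A(\sigma',T)\}$ is a nonempty interval of integers $[T_1,T_2]$. At every other $T\ge2$ the level $\sigma'$ is strictly better, apart from possible ties at $T_1-1$ and $T_2+1$. As $\sigma\to0$, uniformly in $\sigma'$,*
$$\ln T_1\sim\frac{c^2}{2\sigma^2},\qquad \ln\ln T_2\sim\Lambda .$$

For high diversity, put $\Delta=g(x^*+c)/\bar\Phi(x^*+c)$ and
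$$\kappa(\sigma)=K_c\,(1-\sigma^2)^{1/4}\exp\Big(-\frac{\Delta^2}{4(1-\sigma^2)}\Big),\qquad K_c^2=\frac{c^2p\,e^{\gamma-\Delta\varphi(x^*)/(2p)}}{\sqrt{2\pi}\,\Delta\,|\ln(1-p)|}.$$

**Theorem 4.3 (Intermediate $T$, high diversity).** *Let $\epsilon\in(0,1)$, and let $\sigma$ be sufficiently close to $1$.*

1. *If $\sigma'\le(1-\epsilon)\kappa(\sigma)$, then $A(\sigma,T)>A(\sigma',T)$ for some $T$.*
2. *If $(1+\epsilon)\kappa(\sigma)\le\sigma'<\sigma$, then $A(\sigma,T)<A(\sigma',T)$ for all $T\ge2$.*

**When $T$ is large,** the quantity $\Lambda$ controls all pairs.

**Theorem 4.4 (Large $T$).** *For $\epsilon\in(0,1)$ there is $T_0(c,\epsilon)$ such that the following hold for $T\ge T_0$.*

1. *$A(\sigma',T)>A(\sigma,T)$ for all $\sigma'<\sigma$ with $\ln\ln T\ge(1+\epsilon)\Lambda$.*
2. *Every maximizer $\sigma$ of $A(\cdot,T)$ satisfies $|\sigma^2\ln\ln T-1|\le\epsilon$.*

### 4.1 An exact formula and behavior for small $T$

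Let $\nu_y$ be the measure on $[\xi_0,\infty)$ given by $\int f\,d\nu_y=\mathbb E[(1-H_y)f(\xi);\,q>\theta]$. Put
$$\psi_y(s)=a(y)+\int(1-e^{-s\xi})\,\nu_y(d\xi),\qquad m_j(y)=\prod_{i=1}^j\frac{\psi_y(i-1)}{\beta+\psi_y(i)}.$$
For a sequence $(G_k)$, put $\phi_k(\xi)=\mathbb E\,G_{\mathrm{Bin}(k,e^{-\xi})}$ and
$$(\mathcal LG)_k=\int(\phi_k(\xi)-G_k)\,\nu_y(d\xi)+\beta(G_{k-1}-G_k)-a(y)G_k\qquad(k\ge1).$$
Let $M_t$ be the maximum of $t$ independent standard exponential variables, with $M_0=0$.

**Proposition 4.5.** *For all $c,\sigma,T$,*
$$A(\sigma,T)=x^*+\frac1T\sum_{j=1}^{T-1}(-1)^{j-1}\binom T{j+1}\int_{x^*}^\infty m_j(y)\,dy .$$
*There are positive random variables $Z_y$ with $\mathbb Ee^{-jZ_y}=m_j(y)$. The sequence $G_t(y)=\mathbb E(1-e^{-Z_y})^t$ solves $\mathcal LG=0$. With $F_\sigma(x)=\int_{x^*}^\infty\Pr[Z_y\le x]\,dy$,*
$$u_{t+1}(\sigma)-x^*=\int_{x^*}^\infty(1-G_t(y))\,dy=\mathbb EF_\sigma(M_t).\tag{1}$$

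The proof is in Appendix B.1. We record two consequences.

First, $A(\sigma,T)=x^*+\mathbb EF_\sigma(M)$, where $M$ is a uniform mixture of $M_0,\dots,M_{T-1}$. In particular, $A$ is nondecreasing in $T$. The variable $M$ has an atom $1/T$ at zero. Its density on $(0,\infty)$ is
$$\frac1T\sum_{t<T}te^{-x}(1-e^{-x})^{t-1}\le e^{-|x-\ln T|}.\tag{2}$$

Second, any sequence of the form $G_k=\mathbb E(1-e^{-Z})^k$ with $Z\ge0$ has $\phi_k(\xi)=\mathbb E(1-e^{-\xi}e^{-Z})^k$. This is convex in $e^{-\xi}$, so
$$\phi_k(\xi)-G_k\ge k(1-e^{-\xi})(G_{k-1}-G_k).\tag{3}$$

*Proof of Theorem 4.1.* Since $\beta+\psi_y(1)=a+p-a_1$,
$$A(\sigma,2)=x^*+\frac12\int_{x^*}^\infty\frac{a(y)}{a(y)+p-a_1(y)}\,dy .$$
Here $a_1<p$, and $p$ does not depend on $\sigma$. By Lemma A.2, both $a(y)$ and $a_1(y)$ strictly decrease in $\sigma$. ∎

### 4.2 Behavior for intermediate and large $T$

We use three estimates, proved in Appendix B. The first replaces the $O_c(1)$ error of [IMT19] by a vanishing one.

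**Proposition 4.6.** *Let $N=\bar\Phi(r/\sigma)\,x/\mu\asymp\eta x$. As $\eta x\to\infty$, uniformly in $\sigma$,*
$$F_\sigma(x)=-\theta+\tau\Big(\sqrt{2\ln N}-\frac{\ln(4\pi\ln N)-2\gamma+o(1)}{2\sqrt{2\ln N}}\Big).\tag{4}$$
*For all $\sigma$ and $x\ge0$,*
$$F_\sigma(x)=\tau\sqrt{2\ln(2+\eta x)}+O(\tau).\tag{5}$$
*Both formulas hold for $A(\sigma,T)-x^*$ with $x=\ln T$.*

**Lemma 4.7.** *For each $\sigma_1>0$, the derivative of $(A(\sigma,T)-x^*)/\tau$ in $\tau$ is bounded uniformly over $\sigma\ge\sigma_1$ and $T$. Consequently, $A(\cdot,T)$ is strictly decreasing on $[\sigma_1,1)$ for all large $T$. If $\sigma_1$ is close enough to $1$, this holds for all $T\ge2$.*

**Lemma 4.8.** *Put $x_-=\ln(1/\rho)$ and $x_+=x_-+\xi_0$. For small $\eta$, $F_\sigma(x)$ is locally Lipschitz in $(\eta,x)$ on $x>x_-$, and the following hold, with derivatives taken almost everywhere.*

*(a) $F_\sigma$ vanishes on $[0,x_-)$ and equals a constant $B(\eta)$ on $[x_-,x_+]$. Moreover,*
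$$B(0+)=\Delta,\quad -\partial B\asymp1,\quad x_-\asymp1,\quad \partial x_-\asymp1,\quad \partial x_+<0,\quad x_+\sim\frac{c^2}{2\eta}.$$

*(b) Fix $K$. If $\eta$ is small enough and $x_+<x\le K/\eta$, then $\partial F_\sigma\asymp1/\eta$ and $\partial_xF_\sigma\asymp\eta$, with constants depending on $K$.*

*(c) Let $\eta\to0$ and $\eta x\to\infty$, and put $\ell=\sqrt{2\ln(\eta x)}$. Then*
$$\partial F_\sigma(x)=\frac{1+o(1)}{\eta\ell}-(1+o(1))\frac\ell2,$$
*and eventually $\partial_xF_\sigma(x)$ is strictly decreasing in $\eta$.*

*Proof of Theorem 4.2.* Fix $K>c^2$ so large that, for small $\eta$, Lemma 4.8(c) applies when $\eta x\ge K$, with errors below $1/10$. Put $\eta'=\sigma'^2$, $d=\eta-\eta'$ and $D=F_\sigma-F_{\sigma'}$.

*Step 1: the signs of $D$.* We consider four consecutive intervals.

- On $[0,x_+(\eta)]$, part (a) gives $D\le0$. It also gives $D\le-\delta d$ on $[x_-(\eta),x_+(\eta)]$.
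- On $[x_+(\eta),x_+(\eta')]$, $F_{\sigma'}$ is constant, so $D$ is nondecreasing.
- On $[x_+(\eta'),K/\eta']$, we have $D>0$. If $\eta\ln(\eta x)\le1/2$, parts (b) and (c) give $\partial F>0$ at every level between $\eta'$ and $\eta$. Otherwise (5) gives $F_\sigma(x)\ge\delta/\sigma$, while $F_{\sigma'}(x)\le C$.
- On $[K/\eta',\infty)$, $D$ strictly decreases by (c), and it tends to $-\infty$ by (5).

Thus $D$ has the weak sign pattern $-,+,-$.

*Step 2: at most two changes of lead.* Put $e_t=(u_{t+1}(\sigma)-u_{t+1}(\sigma'))/t$. By (1),
$$e_t=\int_0^1z^{t-1}D(-\ln(1-z))\,dz.$$
Let $1\le t_1<t_2<t_3$. The power $z^{t_2-t_1}$ is an increasing, strictly concave function of $z^{t_3-t_1}$. Its chord through the two sign changes gives $\alpha_1,\alpha_3>0$ such that $z^{t_2}-\alpha_1z^{t_1}-\alpha_3z^{t_3}$ has the same sign pattern as the integrand. Hence $e_{t_2}>\alpha_1e_{t_1}+\alpha_3e_{t_3}$.

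It follows that $\{t:e_t\ge0\}$ is an interval, with $e_t>0$ in its interior. Also $e_1<0$ by Theorem 4.1. The sums
$$T\big(A(\sigma,T)-A(\sigma',T)\big)=\sum_{1\le t<T}te_t$$
therefore fall, then rise, then fall. They are positive on an interval. If that interval is nonempty, they vanish at $T\ge2$ only next to its endpoints. The remaining steps show that it is nonempty and locate it.

*Step 3: the first change.* Lemma 4.8 gives $|D(x)|\le Cd(1+x)$ for $x\ge x_-(\eta)$. Below $x_-(\eta)$, $D$ is bounded and supported on an interval of length $O(d)$. Fix $\epsilon\in(0,1/3)$ and let $\sigma$ be small.

Suppose $T\ge2$ and $\ln T\le(1-\epsilon)x_+(\eta)$. Then $M\in[x_-(\eta),x_+(\eta)]$ with probability at least $\delta$. By (2),
$$\mathbb ED(M)\le-\delta d+Cd\,x_+e^{-\epsilon x_+}<0 .$$

Now take $T=\lceil e^{(1+2\epsilon)c^2/(2\eta)}\rceil$, and consider $x$ with $2\eta x/c^2\in[1+\epsilon,1+3\epsilon]$. We have $\partial F(x)\ge\delta/\eta$ at levels in $[(1-\epsilon/2)\eta,\eta]$, and $\partial F(x)\ge-C$ at all lower levels. Thus $D(x)\ge(\delta\epsilon/\eta-C)d\ge d$. By (2), other values of $x$ contribute $o(d)$, so $\mathbb ED(M)>0$. This proves the claim about $T_1$.

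*Step 4: the second change.* We have $\ln(1/\eta')\le\ln\Lambda+\eta\Lambda=o(\Lambda)$. If $\ln x\asymp\Lambda$, then $\ell\sim\sqrt{2\ln x}$ at every level between $\eta'$ and $\eta$. Integrating Lemma 4.8(c) gives
$$D(x)=\frac{d}{\sqrt{2\ln x}}\big(\Lambda-\ln x+o(\Lambda)\big).$$
Apply this for $x\in[\frac12\ln T,2\ln T]$ and use (2) elsewhere. The level $\sigma$ wins at $T=\lceil\exp\exp((1-\epsilon)\Lambda)\rceil$ and loses at $T=\lceil\exp\exp((1+\epsilon)\Lambda)\rceil$. ∎

*Proof of Theorem 4.3.* Let $\tau\to0$ and put $X=c^2/(2\kappa^2)$. By Lemma A.1, $\theta\sim\tau^2\varphi(x^*)/(2p)$. Hence $\mu\to\frac12|\ln(1-p)|$ and $\bar\Phi(r/\sigma)\to p$.

Suppose $\ln T\sim sX$ for a fixed $s>0$, and put $b_1=(\Delta+\theta)/\tau$. The definition of $K_c$ gives $N\varphi(b_1)/b_1\to se^{-\gamma}$. The parenthesis in (4) is therefore $b_1+(\ln s+o(1))/b_1$, so
$$A(\sigma,T)-x^*=\Delta+(\ln s+o(1))\,\tau^2/\Delta .\tag{6}$$

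For part 1, take $T=\lceil e^{(1+\epsilon)X}\rceil$. Then (6) exceeds $\Delta$. On the other hand, $\ln T\le(1-\epsilon)x_+(\eta')$. Lemma 4.8(a), (2) and (5) give
$$A(\sigma',T)-x^*\le\Delta-\delta\eta'+O(e^{-\delta\epsilon/\eta'})<\Delta .$$

For part 2, Lemma 4.7 handles $\sigma'\ge\sigma_1$ for a fixed $\sigma_1<1$. Let $\sigma'<\sigma_1$. Theorem 4.1, monotonicity in $T$ and (5) give
$$A(\sigma',T)-x^*\ge\delta\sqrt{\ln(2+\eta'\ln T)}\qquad(T\ge2).\tag{7}$$
Comparing with (5), $\sigma'$ wins if $\eta'\ge(\ln T)^{-1/2}$. It also wins if $\ln\ln T\le\delta_1/\tau^2$, for a small constant $\delta_1$.

In the remaining case, $\eta'$ and $1/T$ are $o(\tau^2)$, and $\ln T\le\kappa^{-4}$. Fix a large constant $K$ and consider three ranges.

- If $\ln T\le(1-\epsilon/2)X$, then (6) and monotonicity give $A(\sigma,T)-x^*\le\Delta-\delta\epsilon\tau^2$. In contrast, $A(\sigma',T)-x^*\ge B(\eta')(1-C/T)=\Delta-o(\tau^2)$.
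- If $(1-\epsilon/2)X\le\ln T\le KX$, then $A(\sigma,T)-x^*=\Delta+o(1)$. Here $\eta'\ln T\ge(1+\epsilon)c^2/2$, so Lemma 4.8(b) and (2) give $A(\sigma',T)-x^*\ge\Delta+\delta\epsilon$.
- If $KX\le\ln T\le\kappa^{-4}$, then (5) gives $A(\sigma,T)-x^*\le\sqrt2\Delta+o(1)$. The bound (7) exceeds $2\Delta$ when $K$ is large. ∎

*Proof of Theorem 4.4.* Put $L=\ln\ln T$. Theorem 4.2 gives part 1 when $\sigma\le\sigma_\epsilon$, for some $\sigma_\epsilon>0$. Let $\sigma>\sigma_\epsilon$. By Lemma 4.7, $A(\cdot,T)$ strictly decreases on $[\sigma_\epsilon,1)$.

If $\eta'\ge2/L$, these two facts prove the claim, passing through $\sigma_\epsilon$ if necessary, because $\Lambda(\sigma_\epsilon,\sigma')\le L/2$. If $\eta'<2/L$, the hypothesis gives $\ln(1/\eta')\le\eta L/(1+\epsilon)+O_\epsilon(1)$. By (5),
$$A(\sigma',T)\ge(1-o(1))\sqrt{2L\Big(1-\frac\eta{1+\epsilon}\Big)},\qquad A(\sigma,T)\le\sqrt{2L(1-\eta)}+C.$$
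This proves part 1.

By part 1, the variance $(1+\epsilon)/L$ beats every larger variance. The variance $(1-\epsilon)/L$ beats every smaller one by Theorem 4.2, since then $\ln T_1=O(L)$ and $\Lambda\ge L/(1-\epsilon)$. This proves part 2. ∎

## 5 The Whole Range of Diversity Levels When Search Is Cheap

We now fix the two levels and let $c\to0$, so that $x^*\to\infty$. In this section, constants depend on the levels but not on $c$.

**Theorem 5.1.** *Fix $0<\sigma'<\sigma<1$.*

1. *If $\sigma+\sigma'^2<1$, then for each $T\ge250$ we have $A(\sigma,T)>A(\sigma',T)$ for all sufficiently small $c$.*
2. *If $\sigma+\sigma'^2>1$, then for all sufficiently small $c$ we have $A(\sigma,T)<A(\sigma',T)$ simultaneously for all $T\ge2$.*

*In particular, for each $T\ge250$, the level $(\sqrt5-1)/2$ beats any other fixed level once $c$ is small enough.*

The pair $(\sigma',\sigma)=(0.5,0.75)$, for which the simulations of [IMT19] found no overtaking, lies exactly on the boundary. The theorem does not decide boundary pairs.

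The boundary comes from comparing two rare events. One is that an agent likes a bad item, which later agents ignore. The other is that two agents like the same item. Define
$$\beta(y)=\bar\Phi(y)-a(y)=\Pr[q\le y-r,\ q+s>y],\qquad p_k=\mathbb E(1-w)^k .$$
Thus $\beta(x^*)=\beta$, and $p_k$ is the probability that $k$ given agents all value an item above $x^*$.

**Lemma 5.2.** *For fixed $k$, uniformly for $\sigma$ in a compact subset of $(0,1)$,*
$$\ln\beta\sim\ln\sup_{y\ge x^*}\beta(y)\sim-\frac{(x^*)^2}{1+\sigma},\qquad \ln p_k\sim-\frac{k(x^*)^2}{2+2(k-1)\tau^2}.$$

*Proof.* From $g(r/\sigma)=g(x^*)/\sigma$ we get $r/\sigma=x^*-o(1)$. The event defining $\beta(y)$ implies $s/\sigma+(q+s)>r/\sigma+x^*$, and the left side has variance $2+2\sigma$. This gives the upper bound. Conversely, $\beta\ge\Pr[\theta-1\le q\le\theta]\Pr[s>r+1]$, whose exponent is $\frac{(1-\sigma)^2}{2\tau^2}+\frac12=\frac1{1+\sigma}$.

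For $p_k$, bound above by the tail of the sum of the $k$ values. Bound below by integrating their density over $[x^*,x^*+1]^k$. ∎

In particular, $\ln p_2\sim-(x^*)^2/(2-\sigma^2)$. So $\beta$ at level $\sigma$ and $p_2$ at level $\sigma'$ have equal exponents exactly when $\sigma+\sigma'^2=1$.

We compare $G_t$ with
$$\Gamma_t(\alpha)=\prod_{k=1}^t\frac k{k+\alpha}=\mathbb Ee^{-\alpha M_t}=\sum_j\binom tj(-1)^j\frac\alpha{\alpha+j}.\tag{8}$$
This function is convex and decreasing in $\alpha$. It equals $\mathbb E(1-e^{-Z})^t$ for an exponential $Z$ of rate $\alpha$.

**Lemma 5.3.** *For fixed $\sigma$ and small $c$, and all $t\ge0$ and $y\ge x^*$,*
$$\Gamma_t\Big(\frac{a(y)}{p-\beta-p_2}\Big)\le G_t(y)\le\Gamma_t\Big(\frac{a(y)}{p+3p_2}\Big).$$

*Proof.* In $(\mathcal LG)_k$, the coefficient of $G_k$ is negative and all others are nonnegative. By induction, $\mathcal L\Gamma\ge0$ implies $\Gamma\le G$, and $\mathcal L\Gamma\le0$ implies $\Gamma\ge G$.

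Note that $\Gamma_{k-1}-\Gamma_k=\alpha\Gamma_k/k$ and $\int(1-e^{-\xi})\,d\nu_y\ge p-\beta-p_2$. With (3), this proves the lower bound.

For the upper bound, the sequence $\Gamma$ has $\phi_k(\xi)=\Pr[M_k\le Z+\xi]\le e^{\alpha\xi}\Gamma_k$. It therefore suffices to show, for $\alpha\le a(y)/p\le1$, that
$$\int(e^{\alpha\xi}-1)\,d\nu_y\le\alpha(p-\beta+3p_2).$$
For $q\le x^*$ we have $w\ge1/2$, so $w^{-\alpha}-1\le\alpha\big((1-w)+2(1-w)^2\big)$. These qualities contribute at most $\alpha(p-\beta+2p_2)$.

For $q=x^*+z$ with $z>0$, use $e^{\alpha\xi}-1\le\alpha\xi e^{\alpha\xi}$ and $\xi\le C(1+z^2)$. If $y\ge x^*+1$, then $\alpha\le e^{-x^*}$. Otherwise, since $r\ge1$,
$$(1-H_y)e^{\alpha\xi}\le\frac{\bar\Phi((z-1)/\sigma)}{\bar\Phi(z/\sigma)}\le e^{C(1+z)}.$$
In both cases $(1-H_y)\xi e^{\alpha\xi}\le Ce^{z^2/3}$. These qualities contribute $O(\alpha e^{-(x^*)^2/(2\tau^2)})=o(\alpha p_2)$. ∎

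*Proof of Theorem 5.1, part 1.* Put $\varepsilon=p_2(\sigma')/p=o(1)$ and $\alpha=\bar\Phi(y)/p$. By Lemma 5.2, the quantities $\sup\beta(y)$ and $p_3$ at both levels, and also $p_2(\sigma)$, are $O(e^{-\delta(x^*)^2}p\varepsilon)$. For fixed $j\ge1$, expanding $1-w^j$ in powers of $1-w$ gives
$$\psi_y(j)=p(\alpha+j)-ja_1(y)-\binom j2p_2+o(p\varepsilon)$$
uniformly in $y$. Since $m_j=(1+O(\beta/p))\,a/\psi_y(j)$,
$$m_j=\frac\alpha{\alpha+j}+\frac{\alpha\big(ja_1+\binom j2p_2\big)}{p(\alpha+j)^2}+o(\alpha\varepsilon)+O\Big(\frac{\beta(y)}p\Big).$$
At level $\sigma$, the second term is also $o(\alpha\varepsilon)$. The errors integrate to $o(\varepsilon/x^*)$, because $\int\alpha\,dy\le1/x^*$ and $\int\beta(y)\,dy\le x^*\sup\beta(y)+g(2x^*)$.

For $t\ge1$, (8) and its derivative give
$$\sum_j\binom tj\frac{(-1)^jj}{(\alpha+j)^2}=\Gamma_t',\qquad \sum_j\binom tj\frac{(-1)^jj(j-1)}{(\alpha+j)^2}=-\big((1+\alpha)\Gamma_t\big)'.$$
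Hence, with $a_1$ and $p_2$ taken at level $\sigma'$,
$$u_{t+1}(\sigma')-u_{t+1}(\sigma)=\varepsilon\int_{x^*}^\infty\alpha\Big[\frac{a_1}{p_2}|\Gamma_t'|+\frac12\big((1+\alpha)\Gamma_t\big)'\Big]dy+o(\varepsilon/x^*).$$

Write $y=x^*+h/x^*$, so that $\alpha\le e^{-h}$ and $\alpha\to e^{-h}$. The joint tail $P(y_1,y_2)$ of two agents' values is symmetric. It is also log-concave, since marginals of log-concave functions are log-concave [P73]. With $\bar y=(x^*+y)/2$, we get
$$a_1(y)\le P(x^*,y)\le P(\bar y,\bar y)\le p_2e^{-h/2}.$$
The last step shifts both coordinates of the Gaussian density by $\bar y-x^*$. Dominated convergence and integration by parts now give
$$\limsup_{c\to0}\frac{x^*}\varepsilon\big(u_{t+1}(\sigma')-u_{t+1}(\sigma)\big)\le\int_0^1\sqrt\alpha\,|\Gamma_t'|\,d\alpha+\frac1{t+1}-\frac12=\int_0^1\Gamma_t(z^2)\,dz-\frac12 .$$
For $\alpha\le1$ we have $\Gamma_t(\alpha)\le(t+1)^{-\alpha}$, so the last integral is at most $\frac12\sqrt{\pi/\ln(t+1)}$. The right side is thus at most $1/2$ for $t\le22$, negative for $t\ge23$, and below $-0.08$ for $t\ge99$. For $T\ge250$, its sum over $1\le t<T$ is at most $11-151\cdot0.08<0$. ∎

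*Proof of Theorem 5.1, part 2.* Now put $\varepsilon=\beta_\sigma/p=o(1)$, where a subscript indicates the level. By Lemma 5.2, $\beta_{\sigma'}$ and both values of $p_2$ are $o(p\varepsilon)$. Lemma 5.3 gives
$$u_{t+1}(\sigma')-u_{t+1}(\sigma)\ge\int_{x^*}^\infty\big(\Gamma_t(\alpha_1)-\Gamma_t(\alpha_2)\big)dy,\qquad \alpha_1=\frac{a_\sigma(y)}{p-\beta_\sigma-p_2(\sigma)},\quad \alpha_2=\frac{a_{\sigma'}(y)}{p+3p_2(\sigma')}.$$
Here $\ln(\alpha_2/\alpha_1)=R(y)-(1+o(1))\varepsilon$, where $R=\ln(a_{\sigma'}/a_\sigma)$ and $R(x^*)\sim\varepsilon$.

The function $R$ is the integral over $[\eta',\eta]$ of $\omega=-\partial\ln a$. By Lemma A.3, $\omega$ is positive and increasing in $y$. It is proportional to $b\varphi(b)/a(y)$, where $b=(y-r)/\tau$.

Move $y$ from $x^*$ to $x^*+1/x^*$ at any level $\tilde\sigma\in[\sigma',\sigma]$. Then $b\varphi(b)$ is multiplied by $e^{-1/(1+\tilde\sigma)}+o(1)$. By Lemma 5.2, $a$ is multiplied by $e^{-1}+o(1)$. Hence $R(x^*+1/x^*)\ge(1+\delta)\varepsilon$. It follows that $\ln(\alpha_2/\alpha_1)\ge-o(\varepsilon)$ everywhere, and $\ln(\alpha_2/\alpha_1)\ge\delta\varepsilon$ for $y\ge x^*+1/x^*$.

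Again write $y=x^*+h/x^*$. Both $\alpha_i$ tend to $e^{-h}$, uniformly for $h\le3$. Thus they exceed $1/3$ for $h\le1$, and lie in $[1/21,1/3]$ for $h\in[2,3]$. By convexity of $\Gamma_t$, the integrand is

- at least $-o(\varepsilon)|\Gamma_t'(1/3)|$ for $h\le1$;
- at least $\delta\varepsilon|\Gamma_t'(1/3)|$ for $h\in[2,3]$;
- nonnegative elsewhere.

Neither $\delta$ nor the $o(\varepsilon)$ term depends on $t$. So $u_{t+1}(\sigma')>u_{t+1}(\sigma)$ for every $t\ge1$. ∎

## A Tools for Gaussian Distributions

We use the standard expansion
$$-\ln\bar\Phi(z)=z^2/2+\ln(z\sqrt{2\pi})+O(z^{-2})\qquad(z\to\infty),\tag{9}$$
which may be differentiated termwise. We also use that the mean excess $g/\bar\Phi$ has negative derivative. Call a quantity *negligible* if it and its $\eta$-derivative are $O(e^{-\delta/\eta})$ as $\eta\to0$.

**Lemma A.1.** *Uniformly in $\sigma$, we have $r/\sigma\le x^*$, $\theta\asymp\tau^2$, $p_g\asymp1$, $\xi(q)\le C(1+q^2)/\eta$ and $\xi_0\asymp\mu\asymp1/\eta$. The quantity $r+c$ is negligible. Also, $\theta$ is smooth in $\tau^2\in[0,1)$, and $\theta\sim\tau^2\varphi(x^*)/(2p)$ as $\tau\to0$.*

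*Proof.* We have $r/\sigma=g^{-1}(c/\sigma)\le x^*$ and $dr/d\sigma=\varphi(r/\sigma)/\bar\Phi(r/\sigma)>0$. Also $r=x^*$ at $\sigma=1$, and $r\to-c$ as $\sigma\to0$. The identity $g(z)=g(-z)-z$ gives $r+c=\sigma g(-r/\sigma)$, which is negligible. The other claims follow from $p_g=\bar\Phi(\theta/\tau)$, $\xi_0=-\ln\Phi(r/\sigma)$ and (9). ∎

From now on, $b=(y-r)/\tau>0$.

**Lemma A.2.** *For $y\ge x^*$, we have $-\partial a(y)=b\varphi(b)\bar\Phi(r/\sigma)/(2\tau^2)$ and $-\partial a_1(y)>0$.*

*Proof.* Let $f$ be the density of $q$, let $H(q)=\Phi((q-y)/\sigma)$, and let $W$ be $1$ or $1-w$. With primes denoting derivatives in $q$, we have $\partial f=-f''/2$, $\partial H=H''/2$ and $\partial W=W''/2$. At $q_0=y-r$, the formula for $dr/d\sigma$ gives $\partial q_0=-H'(q_0)/(2H(q_0))$. Differentiating and integrating by parts,
$$-\partial\int_{q_0}^\infty fHW=\frac12\big[H(fW'-f'W)\big](q_0)+\int_{q_0}^\infty fH'W'.$$
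Since $q_0>0$, we have $f'(q_0)<0$, so the right side is positive. Taking $W=1$ gives the formula. ∎

**Lemma A.3.** *Put $\lambda=-\partial_y\ln a$ and $\omega=-\partial\ln a$. For every $c$ and $\sigma$, $\omega$ is positive and increasing in $y$. For fixed $c$, uniformly in $\sigma$, we have $a\asymp\varphi(b)/(1+b)$ and $\tau\lambda\asymp1+b$. As $b\to\infty$,*
$$a\sim\bar\Phi(r/\sigma)\frac{\varphi(b)}b,\qquad \tau\lambda\sim b,\qquad \tau^2\partial_y\lambda\to1,\qquad \tau^2\omega\sim\frac{b^2}2,\qquad \tau^3\partial_y\omega\sim b .$$
*The left sides are bounded for bounded $b$.*

*Proof.* We have $a=\varphi(b)I(b)$, where
$$I(b)=\int_0^\infty e^{-bz-z^2/2}\,\Phi\Big(\frac{\tau z-r}\sigma\Big)dz .$$
Thus $\tau\lambda=b-I'/I$, and Lemma A.2 gives $\omega=b\bar\Phi(r/\sigma)/(2\tau^2I)$. This increases in $b$ because $I$ decreases.

The last factor in the integrand lies in $[p,1]$. It is uniformly Lipschitz in $z\ge0$, because $r\le-c/2$ for small $\sigma$. Hence $(-1)^kI^{(k)}(b)\sim k!\,\bar\Phi(r/\sigma)b^{-k-1}$ for $k\le2$, and the claims follow. ∎

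## B Omitted Proofs

### B.1 Proof of Proposition 4.5

For independent values $v_i$ with indices $z_i$, Weitzman's rule has expected utility $\mathbb E\max_i\min(v_i,z_i)$ [KWW16]. The infinitely many new items act as an outside option worth $x^*$. For an item of known quality $q$, the probability that $\min(v_i,z_i)>y$ is $H_y(q)$. So the first equality in (1) holds with
$$G_t(y)=\mathbb E\prod_i(1-H_y(q_i)),$$
where the product is over the items explored by the first $t$ agents.

Number the items in order of first exploration. An agent never explores a known bad item. She turns to new items exactly when she values all known good items at most $x^*$. She then continues until she sees a value above $x^*$.

Say that an agent *reaches* item $i$ if no earlier item blocks her. A good item blocks every agent who values it above $x^*$. A bad item can block only the first agent who reaches it, and does so if she values it above $x^*$. By induction on agents, an item is explored by the first $t$ agents exactly when one of them reaches it.

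Who reaches item $i$ depends only on earlier items. Suppose that $k\ge1$ agents reach it. If it is good, $\mathrm{Bin}(k,w(q_i))$ of them pass. If it is bad, one is blocked with probability $1-w(q_i)$. Conditioning on the first item gives $G_0=1$ and
$$G_k=\mathbb E[(1-H_y)\phi_k(\xi);\,q>\theta]+\beta(G_{k-1}-G_k)+(1-p_g)G_k .\tag{10}$$
This is $\mathcal LG=0$, and it determines $G$ by induction.

Substitute $G_k=\sum_j\binom kj(-1)^jm_j$. Binomial thinning with parameter $w$ multiplies $m_j$ by $w^j$. Pascal's identity then gives
$$(\mathcal LG)_k=-\sum_j\binom{k-1}j(-1)^j\Big(\psi_y(j)m_j-(\beta+\psi_y(j+1))m_{j+1}\Big)=0 .$$
So this sequence is the solution. Summing over $t<T$ gives the formula for $A$.

To construct $Z_y$, let $\bar\nu=\nu_y/p_g$. Its Laplace transform is $\hat\nu=1-\psi_y/p_g$. Let $S$ have law $(a/p_g)\sum_{k\ge0}\bar\nu^{*k}$, so that $\mathbb Ee^{-sS}=a/\psi_y(s)$. Let $J$ be an independent compound Poisson variable with the finite jump measure
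$$\frac1{e^x-1}\sum_{k\ge1}\frac{1-\rho^k}k\,\bar\nu^{*k}(dx).\tag{11}$$
Since $(1-e^{-jx})/(e^x-1)=\sum_{i=1}^je^{-ix}$,
$$\rho^j\,\mathbb Ee^{-jJ}=\prod_{i=1}^j\frac{\rho(1-\hat\nu(i))}{1-\rho\hat\nu(i)}=\prod_{i=1}^j\frac{\psi_y(i)}{\beta+\psi_y(i)} .$$
Thus $Z_y=\ln(1/\rho)+S+J$ has $\mathbb Ee^{-jZ_y}=m_j$. Finally, $1-G_t=\Pr[Z_y\le M_t]$ for an independent $M_t$, which completes (1). ∎

### B.2 Proof of Proposition 4.6

Each step of $S$ is at least $\xi_0$. Also $\mathbb ES\le\mu/a$ and $\mathbb EJ\le\sum_{k\ge1}\xi_0/(e^{k\xi_0}-1)\le C$. Therefore
$$\Pr[Z_y\le x]\le Ca(1+\eta x),\qquad \Pr[Z_y>x]\le\frac{C\mu}{ax}.\tag{12}$$
Integrating the first bound, capped at $1$, gives the upper bound in (5).

By Cauchy–Schwarz, $\mu-\int\xi\,d\nu_y=\mathbb E[H_y\xi]\le C\mu\sqrt a$. So for fixed $s$ we have $\psi_y(sa/\mu)/a=1+s+O(\sqrt a)$. Hence $aZ_y/\mu$ converges in law to a standard exponential variable as $a\to0$, uniformly in $\sigma$.

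Put $v=xa(y)/\mu$, and let $y_x=r+\tau b_x$ be the point where $v=1$. Then
$$F_\sigma(x)=y_x-x^*+\int_0^{xa(x^*)/\mu}\big(\Pr[Z_y\le x]-\mathbf 1\{v>1\}\big)\frac{dv}{v\lambda}.$$
As $\eta x\to\infty$, the parenthesis tends to $1-e^{-v}-\mathbf 1\{v>1\}$. By (12), it is $O(\min(v,1/v))$. By Lemma A.3, $b_x/(\tau\lambda)$ tends to $1$ for fixed $v$ and is $O(1+|\ln v|)$. Dominated convergence shows that the integral is $(\gamma+o(1))\tau/b_x$.

Lemma A.3 also gives $N\varphi(b_x)/b_x\to1$. Solving for $b_x$ gives (4). The lower bound in (5) follows from (4), $\theta=O(\tau^2)$ and $F_\sigma\ge0$.

For $A$, apply (4) on $|M-\ln T|\le\sqrt{\ln T}$. By (2) and (5), the complement contributes $o(\tau/\sqrt{\ln N})$. For bounded $\eta\ln T$, (5) directly gives $0\le A-x^*\le C\tau$. ∎

### B.3 Proof of Lemma 4.7

Constants here may depend on $\sigma_1$. Since $1-H_y\ge w$, we have $\int(1-e^{-\xi})\,d\nu_y\ge\delta$. Then $\mathcal LG=0$ and (3) give
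$$k(G_{k-1}-G_k)\le CaG_k.$$
For $K\sim\mathrm{Bin}(k,e^{-\xi})$, it follows that
$$0\le\phi_k'(\xi)=\mathbb E[K(G_{K-1}-G_K)]\le Ca\,\phi_k(\xi).$$
Hence $\phi_k(\xi)\le\min(1,G_ke^{Ca\xi})$.

Write $q=\tau Y$ with $Y$ standard Gaussian, and differentiate in $\tau$ at fixed $b$ and $Y$. Then
$$H_y=\mathbf 1\{Y>b\}\,\Phi\Big(\frac{\tau(Y-b)-r}\sigma\Big),\qquad |\partial_\tau H_y|\le C(1+Y-b)\mathbf 1\{Y>b\}.$$
Also $\xi+|\partial_\tau\xi|\le C(1+Y^2)$. The derivatives of $\theta/\tau$, $p_g$ and $\beta$ are bounded.

Since $ab^2\le C$, good items satisfy $a\xi\le C(1+(Y-b)_+^2)$. So, for a small constant $\epsilon>0$,
$$\phi_k(\xi)\le(G_ke^{Ca\xi})^\epsilon\le CG_k^\epsilon e^{(Y-b)_+^2/4}.$$
Differentiating the coefficients of (10), with $G$ held fixed, gives
$$\mathbb E\big[-\phi_k\,\partial_\tau H_y+(1-H_y)\phi_k'\,\partial_\tau\xi;\ q>\theta\big]+(G_{k-1}-G_k)\,\partial_\tau\beta+(\phi_k(\xi_0)-G_k)\,\partial_\tau p_g .$$
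By the bounds above, each term is $O(aG_k^\epsilon)$.

Let $k_i$ be the number of the first $t$ agents who pass item $i$, with $k_0=t$. Put $W_i=\mathbf 1\{k_i>0\}\prod_{j\le i}(1-H_y(q_j))$. Iterating the differentiated recursion gives
$$|\partial_\tau G_t|\le Ca\sum_{i\ge0}\mathbb E[W_iG_{k_i}^\epsilon].$$
Telescoping gives $a\sum_i\mathbb EW_i=1-G_t$. Moreover, $\mathbb E[W_iG_{k_i}]\le G_t$ and $\mathbb EW_i\le(1-a)^i$. By Hölder's inequality, the $i$th summand is at most $G_t^\epsilon(1-a)^{i(1-\epsilon)}$. Thus
$$|\partial_\tau G_t|\le C\min(1-G_t,G_t^\epsilon).$$

For $t\ge1$, put $L=1+\ln t$. Since $\mathbb EM_t\le L$ and $\Pr[M_t\le L/2]\le C/L$, (12) gives $1-G_t\le CaL$ and $G_t\le C/(aL)$. Also $-d\ln a/db\ge\delta$. Therefore $\int|\partial_\tau G_t|\,db\le C$. As
$$\frac{u_{t+1}-x^*}{\tau}=\int_{\theta/\tau}^\infty(1-G_t)\,db,$$
the first claim follows.

Put $V=(A-x^*)/\tau$, so that $\partial_\tau A\ge V-C\tau$. By (5), $V\to\infty$ as $T\to\infty$, uniformly in $\sigma\ge\sigma_1$. For all $T\ge2$, the formula for $A(\sigma,2)$ gives $V\ge\frac12\int a\,db\ge\delta$. So $\partial_\tau A>0$ if $T$ is large or $\tau$ is small. ∎

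### B.4 Proof of Lemma 4.8

**Rescaling.** Put $\chi(q)=\eta\xi(q)$ and $\zeta_0=\eta\xi_0$. Good items have $z:=q-x^*\ge c/2$, so (9) gives
$$\chi=\frac{z^2}2+O\Big(\eta\ln\frac z\sigma\Big),\quad \chi'=z+O(\eta),\quad \chi''=1+O(\eta),\quad \partial\chi=O\Big(\ln\frac z\sigma\Big),\quad \partial\chi'=O(1).$$
In particular, $\zeta_0\to c^2/2$ and $\partial\zeta_0=O(1/\sigma)$.

Given that an item is good, $\zeta=\chi(q)$ has density $f(\zeta)=\varphi(q/\tau)/(p_g\tau\chi'(q))$ on $(\zeta_0,\infty)$. This density is bounded above, and bounded below on bounded sets. It satisfies
$$-C\le\frac{d\ln f}{d\zeta}\le-\frac12,\qquad |\partial\ln f|\le\frac{C(1+\zeta)}\sigma .$$

We parametrize $y$ by $h=\chi(y-r)>\zeta_0$ and, unless stated otherwise, differentiate at fixed $h$. The Jacobian $dy/dh$ is bounded, and $\partial\ln(dy/dh)=O(1/\sigma)$.

The rescaled measure $\bar\nu$ has density $f_h$, equal to $f$ for $\zeta\le h$ and to $f\,\bar\Phi((q-y)/\sigma)$ for $\zeta>h$. The last factor is decreasing in $\zeta$ and uniformly negligible. The missing mass $\varepsilon_h=a/p_g$ satisfies
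$$\varepsilon_h\le Ce^{-h/2},\qquad |\partial\ln\varepsilon_h|\le C(1+h)/\sigma.$$

Call a family $k(\zeta)$ *regular* if the three measures $k$, $dk/d\zeta$ and $\sigma\,\partial k$ have these properties, uniformly in $\eta$ and $h$:

- Their total variations, weighted by $e^{\zeta/4}$, are bounded.
- They have densities $O(e^{-\zeta/4})$, apart from atoms of the two derivatives at $\zeta_0$ and an atom of $dk/d\zeta$ at $h$.

The family $f_h$ is regular. Convolution preserves regularity, so $f_h^{*j}$ is regular with constant $C^j$. It is supported on $[j\zeta_0,\infty)$. By (11), the jump density of $\eta J$ is then regular with constant $O(e^{-\delta/\eta})$. Thus $\Pr[J>0]$ is negligible, and the rest of the law of $\eta J$ has a regular density.

With $n_1=\eta(x-x_-)$,
$$F_\sigma(x)=\tilde F(\eta,n_1):=\int_{\zeta_0}^\infty\Pr[\eta(S+J)\le n_1]\,\frac{dy}{dh}\,dh .\tag{13}$$

**Part (a).** The variable $S+J$ is either $0$ or at least $\xi_0$, and it has no atom at $\xi_0$. This gives the stated form of $F_\sigma$, with $B=\int\varepsilon_h\Pr[J=0]\,dy$. Also $p_g+\beta=p+\mathbb E[w;\,q>\theta]$. Put $b_0=(x^*+c)/\tau$. Up to negligible terms,
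$$B=\tau\,\frac{g(b_0)}{\bar\Phi(b_0)},\qquad \rho=\frac{\bar\Phi(b_0)}p .$$
These formulas and $x_+=x_-+\zeta_0/\eta$ give all the claims.

**Part (b).** For $\zeta_0<n_1\le K$, only boundedly many steps of $S$ matter. Regularity gives $|\partial\tilde F|\le C_K/\sigma$ at fixed $n_1$, and $\partial_{n_1}\tilde F\le C_K$. The event that $J=0$ and $S$ has one step, with $h\in[K,K+1]$, gives $\partial_{n_1}\tilde F\ge\delta_K$. Since $\partial n_1=x+O(1)\asymp1/\eta$, the chain rule proves (b). The same bounds give local Lipschitz continuity.

**Part (c).** Put $n=\eta x$ and $\bar\mu=\int\zeta f=\eta\mu/p_g$. Let $v=xa/\mu=n\varepsilon_h/\bar\mu$, and define
$$F^0(x)=\int_{x^*}^\infty(1-e^{-v})\,dy.$$
We first show that
$$\eta\partial(F_\sigma-F^0)=O(n^{-1/2}),\qquad x\partial_x\,\eta\partial(F_\sigma-F^0)=O(n^{-1/2}).\tag{14}$$
Below, $O^*$ allows a polynomial factor in $h$. It also asserts the same bound after applying $\eta\partial$, $x\partial_x$, or both.

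Let $\hat f$ and $\hat J$ be the Laplace transforms of $f_h$ and $\eta J$. On $\operatorname{Re}s\ge-1/5$, regularity gives $|\hat f(s)|\le C/(1+|s|)$. It also bounds $\eta\partial\hat f$, $\hat J$ and $\eta\partial\hat J$ there. The transform of $\eta(S+J)$ is
$$\varepsilon_h\hat J\,(1+\hat f+\hat f^2)+\frac{\varepsilon_h\hat J\hat f^3}{1-\hat f}.\tag{15}$$

The first term represents $\varepsilon_h$ times an atom at zero plus a regular density. Its tail beyond $n_1$ contributes $O(e^{-\delta n})$ to (13) and to the derivatives in (14). This includes the jump of the density at $n_1=h$, which contributes $O(e^{-\delta n})$ after integration over $h$.

For the second term we shift the inversion contour. As $\eta\to0$ and $h\to\infty$, $\hat f$ converges uniformly on $\operatorname{Re}s\ge-1/5$ to the transform of a fixed probability density. That transform tends to $0$ at infinity. In $\operatorname{Re}s\ge0$ it equals $1$ only at $s=0$, where the root is simple.

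By Rouché's theorem, there are $\delta_1,h_0>0$ with the following property. For small $\eta$ and $h>h_0$, the function $1-\hat f$ has exactly one zero $-\alpha$ in $\operatorname{Re}s\ge-\delta_1$, and it is bounded away from zero on $\operatorname{Re}s=-\delta_1$. By conjugation symmetry the zero is real, and $\alpha>0$ because $\hat f(0)<1$.

Move the contour to that line. The second term of (15), its product with $s$, and its $\eta\partial$ derivative are all $O(h\varepsilon_h(1+|s|)^{-2})$ there. So we may differentiate the inverted density once in either variable. Integrating that density beyond $n_1$ gives
$$\frac{\varepsilon_h\hat J(-\alpha)}{\alpha|\hat f'(-\alpha)|}\,e^{-\alpha n_1}+O^*(\varepsilon_he^{-\delta n}).\tag{16}$$

The zero satisfies $\int(e^{\alpha\zeta}-1)f_h=\varepsilon_h$, and $\int\zeta f_h=\bar\mu+O^*(\varepsilon_h)$. Taylor expansion and implicit differentiation give
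$$\alpha=\frac{\varepsilon_h}{\bar\mu}\big(1+O^*(\varepsilon_h)\big),\qquad |\hat f'(-\alpha)|=\bar\mu+O^*(\varepsilon_h),\qquad \hat J(-\alpha)=1+O^*(\varepsilon_h).$$
After enlarging $h_0$, (16) therefore equals $e^{-v}+O^*(\varepsilon_he^{-\delta v})$.

For $h\le h_0$, $\varepsilon_h$ is bounded below. Then $|\hat f|\le1-\delta$ on some half-plane $\operatorname{Re}s\ge-\delta_2$. The contour shift meets no pole, so both the tail and $e^{-v}$ are $O^*(e^{-\delta n})$. The moving endpoint $\zeta_0$ in (13) also contributes $O(e^{-\delta n})$. Finally,
$$\varepsilon_he^{-\delta v}\le C\sqrt{\varepsilon_h/n}\le Cn^{-1/2}e^{-h/4}.$$
Integrating over $h$ proves (14).

It remains to differentiate $F^0$, which we do at fixed $y$. Since $\mu=p_g\bar\mu/\eta$, we have $-\eta\partial\ln\mu=1+O(\sigma)$. Put $Q(y)=(-\eta\partial\ln\mu-\eta\omega)/\lambda$. Then
$$\eta\partial F^0=\int Q\,ve^{-v}\lambda\,dy,\qquad x\partial_x\,\eta\partial F^0=\int\frac{Q'}\lambda\,ve^{-v}\lambda\,dy+O(e^{-\delta n}).$$
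The second identity uses $\lambda\,x\partial_x(ve^{-v})=-\partial_y(ve^{-v})$ and integration by parts.

By Lemma A.3, $Q$ and $Q'$ are $O(1+b)$. As $b\to\infty$ and $\eta\to0$,
$$Q=\frac{1+o(1)}b-(1+o(1))\frac{\eta b}2,\qquad Q'=-(1+o(1))\Big(\frac1{b^2}+\frac\eta2\Big).$$
The measure $ve^{-v}\lambda\,dy=e^{-v}|dv|$ has mass $1-O(e^{-\delta n})$. For each small fixed $\epsilon$, its mass outside $|b-\ell|\le\epsilon\ell$ is $O(n^{-\epsilon})$, even with the weight $1+b$. Together with (14), this gives
$$\eta\partial F_\sigma=\frac{1+o(1)}\ell-(1+o(1))\frac{\eta\ell}2,\qquad x\partial_x\,\eta\partial F_\sigma=-(1+o(1))\Big(\frac1{\ell^3}+\frac\eta{2\ell}\Big)<0 .$$
This proves (c). ∎
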